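\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmax}{\mathbb{R}_{\max}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\epi}{epi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Max-plus convex functions]{A direct proof of the representation
theorem for max-plus convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Cohen, Gaubert,
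Quadrat, and Singer that lower semi-continuous convex functions over a
conditionally complete idempotent semifield are the upper hulls of
residuated differences of affine functions. We separate a point from the
epigraph one coordinate at a time, using only a Jensen inequality. The
separation theorem for closed convex sets is a special case. The argument
applies to every conditionally complete idempotent semifield. We also show
that residuated differences always exist only when the semifield is
totally ordered, and we give the correct form of the equivalence in the
remaining cases.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about convexity over an idempotent semifield $\K$. The basic
example is $\rmax=\R\cup\{-\infty\}$, in which $a\oplus b=\max(a,b)$ and
the product is the usual sum. A function
$f:\rmax^n\to\R\cup\{\pm\infty\}$ is \emph{max-plus convex} when
\[
f(x)\leq t,\quad f(x')\leq t',\quad \alpha\leq 0
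\quad\Longrightarrow\quad
f(\max(x,\alpha+x'))\leq \max(t,\alpha+t')
\]
for $t,t'\in\rmax$, and the \emph{affine} functions are those of the form
$u(x)=\max(w_0,w_1+x_1,\ldots,w_n+x_n)$.

Abstract convex analysis~\cite{ACA} asks for a family of elementary
functions whose upper hulls are the lower semi-continuous convex
functions. Max-plus affine functions are nondecreasing, so they are too
few. Cohen, Gaubert, Quadrat, and Singer~\cite[Th.~4.8]{CGQS} found that
one can take the \emph{residuated differences} $u\ominus v$ of affine
functions, where $a\ominus b$ is the least solution $t$ of
$a\leq b\oplus t$. They deduced this from a separation theorem for closed
convex sets~\cite[Th.~3.14]{CGQS}, which extends results of
Zimmermann~\cite{Zim} and of Samborski\u{\i} and Shpiz~\cite{SS}.

We prove both theorems here by one short argument. Theorem~\ref{th-epi}
shows that the epigraph of a lower semi-continuous convex function is
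defined by inequalities $u(x)\leq v(x)\oplus t$. For an indicator
function, this is the separation theorem (Corollary~\ref{cor-sep}).
Rewritten with $\ominus$, it is the substantial half of the
representation theorem (Theorem~\ref{th-rep}).

The scope of these statements needs a comment. Theorem~\ref{th-epi} and
Corollary~\ref{cor-sep} hold for all conditionally complete idempotent
semifields. The representation theorem is stated in~\cite{CGQS} in the
same generality, but it presupposes that $a\ominus b$ always exists. We
prove it whenever this is so, and we show that this happens exactly when
$\K$ is totally ordered. Otherwise the statement must be changed: if
$\ominus$ is read as an infimum, both implications can fail
(Example~\ref{ex-inf}). Proposition~\ref{prop-exact} gives an equivalence
which needs no total order.

The only earlier proof of the representation theorem that we know is that
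of~\cite{CGQS}. It starts from the universal separation theorem
of~\cite{CGQ}, whose hyperplanes may have infinite coefficients. These are
removed by reductions on supports and by a continuity theorem for
projectors onto semimodules. Convex sets are then reduced to semimodules
by homogenizing and taking a closure. Finally, the hyperplane separating a
point from an epigraph is normalized, and vertical hyperplanes are treated
separately. None of these steps is needed below.

We do keep three ideas from these works. The scalars $q_i$ in our proof
are coordinates of the projection of~\cite[Cor.~15]{CGQ}. The
approximation of a point from above by vectors with invertible entries
comes from~\cite[Cor.~3.13]{CGQS}, and the normalized finite sums of
Lemma~\ref{lem-jensen} come from~\cite[Prop.~2.13]{CGQS}. The
simplification is that we never invert the projection. Each $q_i$ is
bounded by an arbitrary invertible scalar and gives its own inequality, so
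it does not matter whether it vanishes. Moreover, the value of $f$ enters
these inequalities with an invertible coefficient from the start.

Let us finally mention some related work over $\rmax$. Half-spaces with a
single coordinate on one side were used by Joswig~\cite[Prop.~2.9 and
Th.~2.19]{Jos} to separate a point from a polytope, by compactness, when
all coordinates are finite; see also~\cite{AK}. Other separation results
appear in~\cite{DS,BH,GS}, and external representations are studied
in~\cite{GK}.

\section{Preliminaries}

\subsection{Idempotent semifields and residuation}
Throughout, $\K$ is a semiring with zero $\zero$ and unit
$\unit\neq\zero$, in which $a\oplus a=a$ and $G=\K\setminus\{\zero\}$ is a
multiplicative group. It is ordered by $a\leq b\iff a\oplus b=b$. We
assume that it is \emph{conditionally complete}: subsets bounded from
above have a sup, and so nonempty subsets have an inf. Multiplication by
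an element of $G$ is an order automorphism, hence preserves sups and infs.
Inversion reverses the order of $G$, so any $a,b\in G$ have the lower
bound $(a^{-1}\oplus b^{-1})^{-1}$ in $G$.

The completion $\Kb$ is obtained by adjoining a greatest element $\top$.
The \emph{Boolean} semifield $\{\zero,\unit\}$ is already complete, and in
that case we take $\Kb=\K$ and $\top=\unit$. If $\K$ is not Boolean, then
\begin{equation}\label{e-dense}
a=\inf\{c\in G\mid c\geq a\}\qquad\text{for all } a\in\K .
\end{equation}
Only $a=\zero$ needs checking. A lower bound $b\in G$ of $G$ would satisfy
$b\leq cb$, that is $\unit\leq c$, for all $c\in G$, which forces
$G=\{\unit\}$.

The \emph{residuated difference} $a\ominus b$, when it exists, is the
element of $\K$ characterized by
\begin{equation}\label{e-res}
a\ominus b\leq t\iff a\leq b\oplus t .
\end{equation}
If $\K$ is totally ordered, it equals $a$ when $a>b$, and $\zero$
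otherwise.

\subsection{Convex functions and the order topology}
A subset of $\K^n$ is \emph{convex} if it is stable under finite
combinations $\bigoplus_\ell x^\ell\alpha_\ell$ with
$\bigoplus_\ell\alpha_\ell=\unit$. A function $f:\K^n\to\Kb$ is
\emph{convex} if
$\epi f=\{(x,t)\in\K^n\times\K\mid f(x)\leq t\}$ is convex. We give every
$x\in\K^n$ an extra coordinate
\[
x_0=\unit ,
\]
so that the \emph{affine} functions are the maps
$x\mapsto\bigoplus_{i=0}^n w_ix_i$ with $w_i\in\K$.

A net $x^\ell$ in $\K^n$ \emph{order converges} to $x$ if
$a^\ell\leq x^\ell\leq b^\ell$ for some nondecreasing net $a^\ell$ with
sup $x$ and some nonincreasing net $b^\ell$ with inf $x$. We write
$a^\ell\uparrow x$ and $b^\ell\downarrow x$. A set is \emph{closed} if it
contains the limits of its order convergent nets. This is Birkhoff's order
topology~\cite[Ch.~10]{Bir}. (The definition in~\cite{CGQS}, by bounded
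nets with $\liminf=\limsup$, gives the same closed sets: use the infs and
sups of tails in one direction, and pass to a tail in the other.) A
function $f$ is \emph{lower semi-continuous} if its level sets
$\{x\mid f(x)\leq t\}$ are closed.

We need one lemma, a Jensen inequality for infinite combinations.

\begin{lemma}\label{lem-jensen}
Let $f:\K^n\to\Kb$ be convex and lower semi-continuous. Let
$X\subset\K^n$, $\lambda:X\to G$, $q\in\K^n$ and $s\in G$ satisfy
\[
\sup_{x\in X}\lambda(x)=\unit,\qquad \sup_{x\in X}x\lambda(x)=q,\qquad
f(x)\leq s\lambda(x)^{-1}\quad(x\in X).
\]
Then $f(q)\leq s$.
\end{lemma}

\begin{proof}
For finite nonempty $J\subset X$, put
$\lambda_J=\bigoplus_{x\in J}\lambda(x)$ and
$q_J=\bigoplus_{x\in J}x\lambda(x)$. Combining the points
$(x,s\lambda(x)^{-1})\in\epi f$ with coefficients
$\lambda(x)\lambda_J^{-1}$ gives
\[
f(q_J\lambda_J^{-1})\leq s\lambda_J^{-1}.
\]
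As $J$ grows, $\lambda_J\uparrow\unit$. Hence
$a\lambda_J^{-1}\downarrow a$ for every $a\in\K$, since a lower bound $b$
of this net satisfies $b=\sup_J b\lambda_J\leq a$. The inequalities
$q_J\leq q_J\lambda_J^{-1}\leq q\lambda_J^{-1}$ now show that
$q_J\lambda_J^{-1}$ order converges to $q$. For $J\supset I$, this net
lies in the closed set $\{f\leq s\lambda_I^{-1}\}$. So
$f(q)\leq\inf_I s\lambda_I^{-1}=s$.
\end{proof}

\section{Separation theorems for epigraphs and closed convex sets}

\begin{theorem}\label{th-epi}
Let $f:\K^n\to\Kb$ be convex and lower semi-continuous, and let
$(y,t)\in\K^n\times\K$. Suppose that, for all affine functions $u,v$,
\begin{equation}\label{e-hyp}
u\leq v\oplus f\ \text{ on }\K^n
\quad\Longrightarrow\quad u(y)\leq v(y)\oplus t .
\end{equation}
Then $f(y)\leq t$.
\end{theorem}

\begin{proof}
Assume first that $\K$ is not Boolean. By~\eqref{e-dense}, it suffices to
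show that $f(y)\leq s$ for each $s\in G$ with $s\geq t$. Fix such an $s$,
and let $X=\{x\mid f(x)\neq\top\}$. Take $z\in G^n$ with $z\geq y$, and
define
\[
g(x)=\bigoplus_{i=0}^n z_i^{-1}x_i\quad(x\in\K^n),\qquad
h(x)=g(x)\oplus s^{-1}f(x)\quad(x\in X).
\]
Since $x_0=y_0=z_0=\unit$, we have $h(x)\in G$ and $g(y)=\unit$. Also
$x_i\leq z_ih(x)$, so we may define the scalars
\[
q_i=\sup_{x\in X}x_ih(x)^{-1}\leq z_i\qquad(0\leq i\leq n).
\]

Let $c\in G$ with $c\geq q_i$. Then $c^{-1}x_i\leq h(x)$ on $X$, that is,
\begin{equation}\label{e-key}
sc^{-1}x_i\leq s\,g(x)\oplus f(x),
\end{equation}
and this inequality is trivial outside $X$. By~\eqref{e-hyp}, we get
$sc^{-1}y_i\leq s\,g(y)\oplus t=s$, so $y_i\leq c$. In view
of~\eqref{e-dense}, we have shown that
\[
y_i\leq q_i\leq z_i\qquad(0\leq i\leq n).
\]
For $i=0$, this reads $\sup_{x\in X}h(x)^{-1}=\unit$. Since
$f(x)\leq s\,h(x)$, Lemma~\ref{lem-jensen} applies with
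$\lambda(x)=h(x)^{-1}$. Thus $q(z)=(q_1,\ldots,q_n)$ satisfies
\begin{equation}\label{e-squeeze}
y\leq q(z)\leq z,\qquad f(q(z))\leq s .
\end{equation}
The vectors $z\in G^n$ above $y$ form a downward directed set, whose inf
is $y$ by~\eqref{e-dense}. So $q(z)$ order converges to $y$ as $z$
decreases, and $f(y)\leq s$ by lower semi-continuity.

If $\K$ is Boolean, we must exclude the case $t=\zero$, $f(y)=\unit$. Let
$v(x)=\bigoplus_{j:\,y_j=\zero}x_j$. The zero set of $v\oplus f$ is
$D=\{x\leq y\mid f(x)=\zero\}$. If $D$ is empty, take $u=\unit$. If not,
by convexity $D$ has a greatest element $q$. As $q\neq y$, there is an $i$
with $q_i=\zero$ and $y_i=\unit$; take $u(x)=x_i$. In both cases
$u\leq v\oplus f$, $u(y)=\unit$ and $v(y)=\zero$,
contradicting~\eqref{e-hyp}.
\end{proof}

The \emph{indicator function} of a set $C$ equals $\zero$ on $C$ and
$\top$ elsewhere.

\begin{corollary}[{\cite[Th.~3.14]{CGQS}}]\label{cor-sep}
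If $C\subset\K^n$ is closed and convex, and $y\in\K^n\setminus C$, then
some affine hyperplane $\{x\mid u'(x)=v(x)\}$, with $u',v$ affine,
contains $C$ and not $y$.
\end{corollary}

\begin{proof}
The indicator function of $C$ is convex and lower semi-continuous.
Theorem~\ref{th-epi}, with $t=\zero$, gives affine $u,v$ such that
$u\leq v$ on $C$ and $u(y)\not\leq v(y)$. Take $u'=u\oplus v$.
\end{proof}

\section{Upper hulls of differences of affine functions}

\subsection{The representation theorem}

\begin{theorem}[{\cite[Th.~4.8]{CGQS}}]\label{th-rep}
Assume that $a\ominus b$ exists for all $a,b\in\K$. A function
$f:\K^n\to\Kb$ is convex and lower semi-continuous if, and only if, it is
a sup of functions $u\ominus v$ with $u,v$ affine.
\end{theorem}

\begin{proof}
Let $f$ be convex and lower semi-continuous, and let $\hat f$ be the sup
of the functions $u\ominus v$ such that $u\leq v\oplus f$.
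By~\eqref{e-res}, $\hat f\leq f$, and~\eqref{e-hyp} holds with
$t=\hat f(y)$ whenever $\hat f(y)\neq\top$. So $f\leq\hat f$ by
Theorem~\ref{th-epi}.

For the converse, it is enough to consider one function $u\ominus v$,
since epigraphs and level sets of a sup are intersections. Its epigraph is
defined by $u(x)\leq v(x)\oplus t$. This set is convex, because both sides
are affine in $(x,t)$ and so commute with convex combinations.

To see that the level sets are closed, we use that $\K$ is totally ordered
(Proposition~\ref{prop-total} below). Let
$a^\ell\leq x^\ell\leq b^\ell$ with $a^\ell\uparrow x$ and
$b^\ell\downarrow x$, and suppose that $u(x)>v(x)\oplus t$. Since
$u(a^\ell)\uparrow u(x)$, some $c=u(a^k)$ exceeds $v(x)\oplus t$. Each of
the finitely many terms $w_ib_i^\ell$ of $v(b^\ell)$ decreases to
$w_ix_i<c$, hence is eventually less than $c$. So
$v(x^\ell)\oplus t<c\leq u(x^\ell)$ for large $\ell$, and the net is not
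contained in the level set $\{u\ominus v\leq t\}$.
\end{proof}

\begin{remark}
Only the inequalities~\eqref{e-key} were used. Over $\rmax$, the functions
$(a+x_i)\ominus\max(w_0,w_1+x_1,\ldots,w_n+x_n)$, with real coefficients
and $0\leq i\leq n$, therefore suffice (here $x_0=0$).
\end{remark}

\subsection{Semifields which are not totally ordered}
We now explain why Theorem~\ref{th-rep} carries a hypothesis on $\ominus$,
and what remains true without it.

\begin{proposition}\label{prop-total}
If $\K$ is not totally ordered, there is $a\in G$ such that
$H=\{x\in\K\mid \unit\leq a\oplus x\}$ has no least element and is not
closed. In particular, $\unit\ominus a$ does not exist.
\end{proposition}

\begin{proof}
Dividing two incomparable elements by their sum gives $a,b\in G$ with
$a,b<\unit$ and $a\oplus b=\unit$. If $x\in H$, then
$a\oplus xb=a\oplus(a\oplus x)b\geq a\oplus b=\unit$, so $xb\in H$. Hence
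$H$ contains the decreasing sequence $\unit,b,b^2,\ldots$. The inf $m$ of
this sequence satisfies $mb=m$, so $m=\zero\notin H$.
\end{proof}

The existence of $\ominus$, the continuity of $\oplus$ and the closedness
of affine hyperplanes, asserted for all $\K$ in~\cite[\S2.1, Lemma~2.10,
Prop.~3.7]{CGQS}, thus require a total order. So does the converse of
Theorem~\ref{th-epi}. Indeed, the indicator function of $H$ is not lower
semi-continuous, although its epigraph is defined by the inequalities
$c\leq c(a\oplus x)\oplus t$, $c\in G$ (choose $c$ with $t\leq ca$).

One might try to keep Theorem~\ref{th-rep} by defining $a\ominus b$ as the
inf of the solutions of $a\leq b\oplus t$. This does not work.

\begin{example}\label{ex-inf}
Let $G$ be the additive group of finitely supported real sequences,
ordered pointwise, and let $\K=G\cup\{\zero\}$, which is conditionally
complete. With the definition just proposed, $a\ominus\zero=a$, and
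$a\ominus b=\zero$ for all $b\in G$. Indeed, if $a\in G$, the solution
$t=a$ can be lowered at will in any coordinate outside the supports of $a$
and $b$.

Take $n=1$. An affine function is either identically $\zero$ or nowhere
$\zero$ on $G$. So every $u\ominus v$, and every sup of such functions, is
nondecreasing on $G$. The indicator function of $\{\unit\}$ is convex and
lower semi-continuous, but is not of this kind. Conversely,
$x\mapsto\unit\ominus x$ has the level set $G$, which is not closed.
\end{example}

The proof of Theorem~\ref{th-epi} shows which conditions give an
equivalence in general. (The Boolean case is covered by
Theorem~\ref{th-rep}.)

\begin{proposition}\label{prop-exact}
Let $\K$ be non-Boolean, and $f:\K^n\to\Kb$. Then $\epi f$ is an
intersection of sets $\{(x,t)\mid u(x)\leq v(x)\oplus t\}$, with $u,v$
affine, if, and only if, the following conditions hold:
\begin{enumerate}
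\item[(i)] $f(q)\leq s$ whenever $X,\lambda,q,s$ are as in
Lemma~\ref{lem-jensen};
\item[(ii)] if $y\in\K^n$ and $s\in G$, and every $z\in G^n$ above $y$
admits a vector $q(z)$ satisfying~\eqref{e-squeeze}, then $f(y)\leq s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{th-epi} uses only (i) and (ii), so they are
sufficient. Conversely, let $(u,v)$ be any of the pairs defining $\epi f$.
In (i), we have $u(x)\lambda(x)\leq v(x)\lambda(x)\oplus s$ on $X$, and
taking sups gives $u(q)\leq v(q)\oplus s$. In (ii), we have
$u(y)\leq u(q(z))\leq v(z)\oplus s$. Take $z_i=y_i\oplus\epsilon_i$ for
$1\leq i\leq n$, where $\epsilon_i\in G$ and $w_i\epsilon_i\leq s$, the
$w_i$ being the coefficients of $v$. Then $v(z)\oplus s=v(y)\oplus s$, so
$u(y)\leq v(y)\oplus s$.
\end{proof}

\begin{thebibliography}{CGQS05}

\bibitem[AK13]{AK}
X.~Allamigeon and R.~D. Katz.
Minimal external representations of tropical polyhedra.
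\emph{J. Combin. Theory Ser. A}, 120:907--940, 2013. arXiv:1205.6314.

\bibitem[BH08]{BH}
W.~Briec and C.~Horvath.
Halfspaces and Hahn--Banach like properties in $\mathbb{B}$-convexity and
max-plus convexity.
\emph{Pacific J. Optim.}, 4:293--317, 2008.

\bibitem[Bir67]{Bir}
G.~Birkhoff.
\emph{Lattice Theory}. Amer. Math. Soc., third edition, 1967.

\bibitem[CGQ04]{CGQ}
G.~Cohen, S.~Gaubert, and J.-P. Quadrat.
Duality and separation theorems in idempotent semimodules.
\emph{Linear Algebra Appl.}, 379:395--422, 2004. arXiv:math/0212294.

\bibitem[CGQS05]{CGQS}
G.~Cohen, S.~Gaubert, J.-P. Quadrat, and I.~Singer.
Max-plus convex sets and functions.
In \emph{Idempotent Mathematics and Mathematical Physics}, Contemp. Math.
377, pages 105--129. Amer. Math. Soc., 2005. arXiv:math/0308166 (whose
numbering we follow).

\bibitem[DS04]{DS}
M.~Develin and B.~Sturmfels.
Tropical convexity.
\emph{Doc. Math.}, 9:1--27, 2004.

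\bibitem[GK11]{GK}
S.~Gaubert and R.~D. Katz.
Minimal half-spaces and external representation of tropical polyhedra.
\emph{J. Algebraic Combin.}, 33:325--348, 2011. arXiv:0908.1586.

\bibitem[GS08]{GS}
S.~Gaubert and S.~Sergeev.
Cyclic projectors and separation theorems in idempotent convex geometry.
\emph{J. Math. Sci.}, 155:815--829, 2008. arXiv:0706.3347.

\bibitem[Jos05]{Jos}
M.~Joswig.
Tropical halfspaces.
In \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52, pages
409--431. Cambridge Univ. Press, 2005. arXiv:math/0312068.

\bibitem[Sin97]{ACA}
I.~Singer.
\emph{Abstract Convex Analysis}. Wiley, 1997.

\bibitem[SS92]{SS}
S.~N. Samborski\u{\i} and G.~B. Shpiz.
Convex sets in the semimodule of bounded functions.
In \emph{Idempotent Analysis}, pages 135--137. Amer. Math. Soc., 1992.

\bibitem[Zim77]{Zim}
K.~Zimmermann.
A general separation theorem in extremal algebras.
\emph{Ekonom.-Mat. Obzor}, 13(2):179--201, 1977.

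\end{thebibliography}
\end{document}
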